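\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\V}{\mathbf V}
\newcommand{\GG}{\mathcal G}
\newcommand{\md}{\partial^\bullet}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[From Brownian molecules to ligand-receptor systems]{From Brownian molecules to ligand-receptor bulk-surface systems on a moving domain: Berg--Purcell rates and convergence for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the nonlinear bulk-surface equations of ligand-receptor dynamics from the motion of individual molecules. About $1/\eps$ Brownian ligands move outside and inside a moving cell in $\R^3$, and they bind to and are released from about $1/\eps$ receptors of size $\eps$ that diffuse on the membrane. The receptors may be perfectly absorbing and their diffusivity may depend on their state. On every finite time interval and for all bounded initial densities, the empirical measures converge at an algebraic rate to the solution of a mass action bulk-surface system. The binding constants are anisotropic capacities of a disc, as predicted by Berg and Purcell and by Lawley and Miles, and the release reactions are corrected by rebinding. No detailed balance condition is assumed. The main tool is a bound on correlation functions of all orders, which we obtain from products of one-particle supermartingales.
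\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the molecular origin of the equations used to model the binding of ligands to receptors on a cell. For $t\ge0$ let $D(t)\subset\R^3$ be a smooth bounded domain, divided by a smooth closed surface $\Gamma(t)\subset D(t)$, the membrane, into the interior $I(t)$ of the cell and its exterior $\Omega(t)$. These sets are the images of their initial positions under a smooth family of diffeomorphisms of $\R^3$. The membrane is carried by a smooth material velocity $\V_\Gamma$, with material derivative $\md$. The basic model for the concentrations $u$ of ligands, $w$ of free receptors and $z$ of complexes is
\begin{equation}\label{eq:model}
\begin{aligned}
u_t+\nabla\cdot(u\V_\Omega)-\delta_\Omega\Delta u&=0&&\text{in }\Omega(t)\\
\delta_\Omega\nabla u\cdot\nu+u(\V_\Gamma-\V_\Omega)\cdot\nu&=k_{\rm off}z-k_{\rm on}uw&&\text{on }\Gamma(t)\\
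\md w+w\nabla_\Gamma\cdot\V_\Gamma-\delta_\Gamma\Delta_\Gamma w&=k_{\rm off}z-k_{\rm on}uw&&\text{on }\Gamma(t)\\
\md z+z\nabla_\Gamma\cdot\V_\Gamma-\delta_{\Gamma'}\Delta_\Gamma z&=k_{\rm on}uw-k_{\rm off}z&&\text{on }\Gamma(t)
\end{aligned}
\end{equation}
with no flux through $\partial D(t)$. Alphonse, Elliott and Terra \cite{AET} obtained \eqref{eq:model} from balance laws and proved that it is well posed. Boundedness in all dimensions is due to Caetano, Elliott and Tang \cite{CET}, and singular limits are studied in \cite{ERV,ACEV}. In these works the reaction term is postulated.

The physical account of this term goes back to Berg and Purcell \cite{BP}. A receptor is a small absorbing disc of radius $a$ on a reflecting wall, and it captures ligands with rate constant $4a\delta_\Omega$. Lawley and Miles \cite{LM} found by asymptotic analysis that lateral diffusion of the receptor multiplies this constant by $(1+\delta_\Gamma/\delta_\Omega)^{1/2}$. Partially reactive discs are treated in \cite{SS,PL,LBGHW}. These capture problems are linear, because the receptor never becomes occupied. Once it does, the ligands compete for receptors and one faces a many-body problem. Handy and Lawley \cite{HL} proposed a nonlinear boundary condition for that situation and confirmed it by simulation. The question is whether the molecular model really leads to \eqref{eq:model}, and with which constants. We prove that it does, for a large class of reaction networks, and we identify the constants.

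The closest rigorous work that we know is by Chen and Fan \cite{CF}. They derive heat equations coupled through a nonlinear boundary condition from $N$ reflected diffusions that annihilate near a fixed interface. Their interaction is weak and has range at least of order $N^{-1/3}$. There are no membrane species and no particles are created. The Berg--Purcell regime has range $N^{-1}$ and a strong interaction, so that pair correlations survive in the limit and determine the rate constants. For reactions in the bulk, this regime was treated by Lang and Nguyen \cite{LN}, Sznitman \cite{Sz} and Hammond and Rezakhanlou \cite{HR} in the case of annihilation and coagulation. Mean field limits for bulk networks and for reactive boundaries can be found in \cite{IMS} and \cite{FS}. We are not aware of an earlier derivation of \eqref{eq:model} from the Berg--Purcell model, even on a fixed domain.

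\subsection{Formulation of the problem}\label{sec:formulation}
\textbf{The network.} There are finitely many ligand species $L$ and receptor states $R$, and $A$ denotes a species of either kind. Each $A$ has a diffusivity $\delta_A>0$ and lives on a set $M_A(t)$ of dimension $d_A$. For receptors $M_R(t)=\Gamma(t)$. For ligands $M_L(t)$ is $\overline{\Omega(t)}$ or $\overline{I(t)}$, with outward normal $\nu$, and a smooth velocity $\V_L$ is given. There are finitely many reactions, of two kinds:
\[
\beta\colon\ L+R\to R'\quad\text{(binding)},\qquad\qquad \gamma\colon\ R\to R'\ \text{ or }\ R\to R'+L\quad\text{(first order)}.
\]
Each pair $(L,R)$ has at most one binding reaction. We assume that the states have levels $\lev R\in\{0,\dots,\bar n\}$ such that
\begin{equation}\label{eq:level}
\lev R'>\lev R\quad\text{for every binding }L+R\to R'.
\end{equation}
The number of ligands held by the receptor is the obvious example. We write $\sigma_{A\rho}$ for the change in the number of molecules of species $A$ in a reaction $\rho$.

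For $x$ near $\Gamma(t)$ let $\hat x$ be the closest point of $\Gamma(t)$, and for $y\in\Gamma(t)$ put
\[
\xi(t,x,y)=\bigl(|\hat x-y|,\ \dist(x,\Gamma(t))\bigr)\in[0,\infty)^2.
\]
We identify axisymmetric functions of $\xi=(\xi',\xi_3)\in\R^3_+:=\R^2\times[0,\infty)$ with functions of $(|\xi'|,\xi_3)\in[0,\infty)^2$.

\medskip\noindent\textbf{The particle system.} Let $c_A^0\in L^\infty(M_A(0))$ be non-negative and let $\eps>0$ be small. We start with $\lfloor\eps^{-1}\int c_A^0\rfloor$ molecules of species $A$, all placed independently, with density proportional to $c^0_A$. Each molecule is driven by its own Brownian motion $B$.
\begin{enumerate}
\item A ligand of species $L$ performs the reflected diffusion $dX=\V_L\,dt+\sqrt{2\delta_L}\,dB-\nu\,d\Lambda$ in $M_L(t)$, where $\Lambda$ is its boundary local time (see \cite{BCS}).
\item A receptor in state $R$ moves on $\Gamma(t)$ by $dY=\V_\Gamma\,dt+\sqrt{2\delta_R}\,\Pi\circ dB$, where $\Pi$ is the tangential projection. Its generator is $\md+\delta_R\Delta_\Gamma$.
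\item A binding $\beta\colon L+R\to R'$ has a radius $a_\beta>0$ and a reactivity $\kappa_\beta\in(0,\infty]$. A ligand $L$ binds to a receptor $R$ at rate $\kappa_\beta\eps^{-1}d\Lambda$ while it lies on the patch $\{x\in\Gamma(t):|x-Y|\le a_\beta\eps\}$. If $\kappa_\beta=\infty$ it binds as soon as it touches the patch. The ligand then disappears and the receptor takes the state $R'$.
\item A first order reaction $\gamma$ occurs at rate $\lambda_\gamma$ at each receptor in its reactant state. If it releases a ligand, we draw $\zeta$ from a compactly supported law $\mathfrak m_\gamma$ on $[0,\infty)^2$ and place the ligand uniformly among the points $x\in M_L(t)$ with $\xi(t,x,Y)=\eps\zeta$.
\end{enumerate}
Patches may overlap. Reactions that fall due at the same instant are considered one at a time, in a fixed order. By \eqref{eq:level} only finitely many reactions occur in finite time, so the process is well defined. The empirical measure $\mu_A^\eps(t)$ gives mass $\eps$ to each molecule of species $A$.

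\medskip\noindent\textbf{The rate constants.} For a binding $\beta\colon L+R\to R'$ let
\begin{equation}\label{eq:capacity}
k_\beta=\min_{h\in\dot H^1(\R^3_+)}\ \int_{\R^3_+}\bigl((\delta_L+\delta_R)|\nabla'h|^2+\delta_L|\partial_3h|^2\bigr)+\delta_L\kappa_\beta\int_{\{|\xi'|\le a_\beta,\ \xi_3=0\}}(1-h)^2
\end{equation}
and let $h_\beta$ be the minimiser. If $\kappa_\beta=\infty$ the last term stands for the constraint $h=1$ on the disc, and then (see \S\ref{sec:disc})
\begin{equation}\label{eq:BP}
k_\beta=4a_\beta\sqrt{\delta_L(\delta_L+\delta_R)}.
\end{equation}
We write $\gamma\leadsto\beta$ if the products of $\gamma$ are the two reactants of $\beta$. In this case $b_\gamma:=\int h_\beta\,d\mathfrak m_\gamma\in[0,1]$ plays the role of the probability that the released ligand binds again at once. With $R(\gamma)$ the reactant of $\gamma$, define
\begin{equation}\label{eq:rates}
F_\gamma(c)=\lambda_\gamma c_{R(\gamma)},\qquad F_\beta(c)=k_\beta c_Lc_R+\sum_{\gamma\leadsto\beta}b_\gamma F_\gamma(c),\qquad f_A=\sum_\rho\sigma_{A\rho}F_\rho .
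\end{equation}

\noindent\textbf{The limit system.} The macroscopic equations are
\begin{equation}\label{eq:system}
\begin{aligned}
\partial_tc_L+\nabla\cdot(c_L\V_L)-\delta_L\Delta c_L&=0&&\text{in }M_L(t)\\
\delta_L\nabla c_L\cdot\nu+c_L(\V_\Gamma-\V_L)\cdot\nu&=f_L(c)&&\text{on }\Gamma(t)\\
\md c_R+c_R\nabla_\Gamma\cdot\V_\Gamma-\delta_R\Delta_\Gamma c_R&=f_R(c)&&\text{on }\Gamma(t)
\end{aligned}
\end{equation}
with $c(0)=c^0$ and zero total flux through $\partial D(t)$. Let $p_A(s,x;t,y)$ be the transition density of a single non-reacting molecule of species $A$, and $P^A_{s,t}\psi(x)=\int p_A(s,x;t,y)\psi(y)\,dy$. Put
\[
c_A^{\rm lin}(t,x)=\int_{M_A(0)}p_A(0,y;t,x)c^0_A(y)\,dy,\qquad G_Ag(t,x)=\int_0^t\int_{\Gamma(s)}p_A(s,y;t,x)g(s,y)\,dy\,ds.
\]
\begin{defn}
A solution of \eqref{eq:system} is a family $c=(c_A)$, bounded on bounded time intervals, such that $c_A=c_A^{\rm lin}+G_Af_A(c)$ for every $A$.
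\end{defn}
By linear theory this is the same as a bounded weak solution.

\subsection{Main results}
We first need to know that the limit exists for all times.

\begin{theorem}[Global existence]\label{thm:existence}
The system \eqref{eq:system} has a unique global solution, and it is non-negative.
\end{theorem}

The following theorem is the main result of the paper. For a signed measure on $\R^3$ let $\|\mu\|_{BL}$ be the supremum of $\langle\mu,\psi\rangle$ over all $1$-Lipschitz $\psi$ with $|\psi|\le1$. We regard $c_A(t)$ as a measure on $M_A(t)$.

\begin{theorem}[Convergence for all times]\label{thm:main}
There is an absolute constant $\alpha>0$ such that, for every network, moving geometry and initial data as in \S\ref{sec:formulation} and every $T<\infty$,
\[
\E\sup_{0\le t\le T}\ \sum_A\|\mu_A^\eps(t)-c_A(t)\|_{BL}\le C\eps^\alpha
\]
for all small $\eps$. Here $c$ is the solution of \eqref{eq:system} with the rates \eqref{eq:capacity} and \eqref{eq:rates}, and $C$ does not depend on $\eps$.
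\end{theorem}

Let us explain the difficulty. Annihilating particles are dominated by independent ones, and this bounds all their correlations. Here molecules are created next to one another, and each reaction changes the diffusivity of a receptor, so that its path depends on all the other molecules. A perturbative expansion of the correlation functions is of little help, since $T$ is arbitrary and the reactivity may be infinite.

We use instead that a change of diffusivity at \emph{any} stopping time costs only a logarithm in the probability of finding a receptor in a given ball of radius $\eps$. This is expressed by a supermartingale driven by the noise of that receptor alone. Supermartingales of different molecules can then be multiplied, however the molecules interact, and this bounds the correlation functions of all orders for all times (Proposition \ref{prop:corr}). The binding flux is then computed with a two-particle corrector, an idea that we take from \cite{HR}. We use two smooth correctors, which bound the flux from above and below and so allow for perfect absorption on a curved, moving membrane.

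\subsection{Application to biology}
Take one ligand in $\Omega(t)$ and a receptor that is either free or bound.

\begin{cor}
Let free receptors be perfectly absorbing patches of radius $a\eps$. Let complexes dissociate at rate $\lambda$, releasing the ligand at height $\zeta\eps>0$ above their centre. Then the empirical measures converge, in the sense of Theorem \ref{thm:main}, to the solution of \eqref{eq:model} with
\[
k_{\rm on}=4a\sqrt{\delta_\Omega(\delta_\Omega+\delta_\Gamma)},\qquad k_{\rm off}=\frac{2\lambda}{\pi}\arctan\Bigl(\frac\zeta a\sqrt{1+\delta_\Gamma/\delta_\Omega}\Bigr).
\]
\end{cor}
This follows from \eqref{eq:BP} and \eqref{eq:weber}. All positive values of the parameters in \eqref{eq:model} arise in this way. We mention some other cases.
\begin{itemize}
\item If $\kappa<\infty$ and $\mathfrak m_\gamma$ is the uniform law on the disc, then $k_{\rm on}=\pi a^2\kappa\delta_\Omega(1-b_\gamma)$ and $k_{\rm off}=\lambda(1-b_\gamma)$. Diffusion reduces both constants by the same factor, in agreement with \cite{SS}.
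\item A further reaction $R_{\rm bound}\to R_{\rm free}$ describes uptake, and gives a version of the model of \cite{HL} with mobile receptors.
\item Competing ligands, multivalent receptors, intracellular effectors and carriers across the membrane all satisfy \eqref{eq:level}. The inclusion of the interior $I(t)$ was suggested in \cite[\S6]{AET}.
\item If $R\to R'+L$ and $L+R'\to R''$ with $R''\ne R$, then \eqref{eq:rates} contains a direct reaction $R\to R''$ that is absent from the microscopic network. Such channels were predicted by Gopich and Szabo \cite{GS}.
\end{itemize}

\subsection{Outline of the paper}
Theorem \ref{thm:existence} is proved in \S\ref{sec:existence}. In \S\ref{sec:corr} we bound the correlation functions, in \S\ref{sec:flux} we identify the reaction fluxes, and in \S\ref{sec:conv} we prove Theorem \ref{thm:main}. Some open questions are listed in \S\ref{sec:conclusion}. Appendix \ref{sec:prelim} contains the heat kernel estimates and the construction of the correctors.

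From now on $T$ is fixed, times lie in $[0,T+1]$, and $\GG_t=\bigcup_{s\le t}\{s\}\times\Gamma(s)$. Constants $C$ may depend on $T$ and the data but not on $\eps$. We put $\ell=\log(1/\eps)$ and write $a\lesssim b$ for $a\le C\ell^Cb$. We drop the superscript from $\mu^\eps_A$.

\section{Existence}\label{sec:existence}
We use the duality method of Hollis, Martin and Pierre \cite{HMP}, adapted to moving surfaces in \cite{CET}.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
By \eqref{eq:G} and the contraction principle there is a unique local solution, which continues as long as it stays bounded. As $b_\gamma\le1$, we have $f_A(c)\ge0$ whenever $c\ge0$ and $c_A=0$. Solving with $f(c^+)$ in place of $f(c)$ and testing with the negative parts therefore shows that $c\ge0$.

Let $\|\cdot\|_t$ be the norm of $L^{10}(\GG_t)$. Given $\psi\in L^{10/9}(\GG_t)$, solve $-(\md+\delta_R\Delta_\Gamma)\varphi=\psi$ with $\varphi(t)=0$. For any other state $R'$,
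\[
\int_{\GG_t}\psi\,G_Rg=\int_{\GG_t}\varphi g=\int_{\GG_t}\bigl(\psi+(\delta_R-\delta_{R'})\Delta_\Gamma\varphi\bigr)G_{R'}g .
\]
Maximal regularity \cite[\S2.1]{CET} gives $\|\Delta_\Gamma\varphi\|_{L^{10/9}}\le C\|\psi\|_{L^{10/9}}$, and so $\|G_Rg\|_t\le C\|G_{R'}g\|_t$.

Let $W=\sum_Rc_R$, and let $Q_R\ge0$ be the sum of $k_\beta c_Lc_R$ over the bindings with reactant $R$. By \eqref{eq:level},
\[
c_R+G_RQ_R\le C+CG_RW+\sum_{\lev R'<\lev R}G_RQ_{R'}.
\]
Induction on the level gives $\|c_R\|_t+\|G_RQ_R\|_t\le C+C\sum_{R'}\|G_{R'}W\|_t$. By \eqref{eq:gauss}, $\|G_{R'}W(s)\|_{L^{10}(\Gamma(s))}\le C\|W\|_s$. Hence $\|W\|_t^{10}\le C+C\int_0^t\|W\|_s^{10}ds$, and $\|W\|_t\le C$ by Gronwall's lemma. Since $f_L\le CW$, the second estimate in \eqref{eq:G} bounds $c_L$. Then $|f_R|\le CW$, and the same estimate bounds $c_R$.
\end{proof}

\section{Bounds on the correlation functions}\label{sec:corr}
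\subsection{Phantom ligands}
It is convenient to enlarge the system. Give each receptor an independent Poisson clock of rate $\lambda=1+\sum_\gamma\lambda_\gamma$. At each ring, select $\gamma$ with probability $\lambda_\gamma/\lambda$ (or no reaction, with probability $1/\lambda$), and carry it out if the receptor is in the state $R(\gamma)$. If no ligand is released at a ring, start a \emph{phantom} ligand of some fixed species at the position of the receptor. A ligand that binds also continues to move as a phantom; compare the labelled particles of \cite{CF}. Phantoms do not react and are not counted in $\mu_A$, so the original system is unchanged.

By a \emph{particle} we mean a receptor or a ligand, real or phantom. We write $Y_j$ for the position of a receptor, $X_i$ for that of a ligand and $Z_k$ for either. A \emph{family} is either an initial ligand, or a receptor together with the ligands started at its rings. There are at most $C/\eps$ families. The total number $N$ of particles satisfies $\E(\eps N)^n\le C_n$ for all $n$. By \eqref{eq:level} a receptor binds at most $\bar n$ times between two rings, so there are at most $CN$ reactions.

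\subsection{The cost of a change of diffusivity}
Define $K^d_\tau(x)=(|x|^2+\tau+\eps^2)^{-d/2}$. A ball of radius $\varrho$ meets $\Gamma(t)$ in area at most $C\varrho^2$, so for all $y\in\R^3$
\begin{equation}\label{eq:K}
\int_{\Gamma(t)}K^2_\tau(x-y)\,dx\le C\ell,\qquad\int_{\Gamma(t)}K^3_\tau(x-y)\,dx\le C(\tau+\eps^2)^{-1/2}.
\end{equation}

\begin{lem}\label{lem:switch}
Let $\psi_y(x)=\eps^2K_0^2(x-y)$. For every state $R$,
\[
C^{-1}\eps^2K^2_{t-s}(x-y)\le P^R_{s,t}\psi_y(x)\le C\ell\,\eps^2K^2_{t-s}(x-y).
\]
In particular there is $C_0\ge1$ such that $P^{R'}_{s,t}\psi_y\le C_0\ell\,P^R_{s,t}\psi_y$ for all $R,R'$.
\end{lem}
\begin{proof}
The mean square displacement over $[s,t]$ is at most $C(t-s)$, so the lower bound follows from Jensen's inequality. For the upper bound put $\varrho^2=|x-y|^2+t-s+\eps^2$. As $\psi_y\le1$ we may assume that $\varrho\ge4\eps$. Where $|x'-y|\ge\varrho/4$ we have $\psi_y(x')\le16\eps^2\varrho^{-2}$. Where $|x'-y|<\varrho/4$ we have $|x-x'|^2+t-s\ge\varrho^2/4$, and so $p_R(s,x;t,x')\le C\varrho^{-2}$ by \eqref{eq:gauss}. Now use \eqref{eq:K}.
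\end{proof}

\subsection{The correlation estimate}
\begin{prop}\label{prop:corr}
Fix $n\ge1$ and $d_1,\dots,d_n\in\{2,3\}$. Let $\sum^*$ run over the tuples $(k_1,\dots,k_n)$ of distinct particles existing at time $t$ in which $k_l$ is a receptor if $d_l=2$ and a ligand if $d_l=3$. Then, uniformly in $t$ and in $z_1,\dots,z_n\in\R^3$,
\[
\E\,{\sum}^*\ \prod_{l=1}^n\one\{|Z_{k_l}(t)-z_l|\le\eps\}\lesssim\eps^{-n}\prod_{l=1}^n\eps^{d_l}.
\]
\end{prop}
\begin{proof}
In the first two steps we condition on all the clocks. This does not affect the Brownian motions or the initial positions. Almost surely $t$ is not a ring.

\textsc{Step 1} (\emph{one-particle supermartingales}). To each of three kinds of event we associate a bounded non-negative process $\mathcal M$ on a time window, whose final value dominates the indicator of the event.

(a) \emph{The event $|Y_j(s)-y|\le\eps$, where $s$ is a ring of $j$ or $s=t$.} Let $s^-$ be the last ring of $j$ before $s$, or $0$ if there is none. With $S$ the state of $j$ at time $s'\in[s^-,s)$, put
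\[
\mathcal M(s')=2(C_0\ell)^{\bar n-\lev S}\,P^{S}_{s',s}\psi_y(Y_j(s')),\qquad\mathcal M(s)=\mathcal M(s-).
\]
Between reactions $\mathcal M$ is a stochastic integral against the Brownian motion of $j$. Inside the window the only reactions of $j$ are bindings, and at these $\mathcal M$ can only jump downwards, by \eqref{eq:level} and Lemma \ref{lem:switch}. On the event in question $\mathcal M(s)\ge2\psi_y(Y_j(s))\ge1$. Set
\[
\omega_j(s)=(s-s^-+\eps^2)^{-1}\ \text{ if }s^->0,\qquad\omega_j(s)=1\ \text{ if }s^-=0.
\]
If $s^->0$, Lemma \ref{lem:switch} bounds the starting value of $\mathcal M$ by a constant $\lesssim\eps^2\omega_j(s)$. If $s^-=0$, it bounds it by a function of $Y_j(0)$ whose mean is $\lesssim\eps^2\omega_j(s)$, by \eqref{eq:K}.

(b) \emph{The event $|Y_j(s)-y|\le\eps$, $|X_i(t)-z|\le\eps$, where the ligand $i$ is started at the ring $s$ of $j$.} With $L$ the species of $i$, put
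\[
\mathcal M(s')=\one\{|Y_j(s)-y|\le\eps\}\,P^L_{s',t}\one_{B(z,\eps)}(X_i(s')),\qquad s'\in[s,t].
\]
This is a martingale driven by the Brownian motion of $i$. Since $|X_i(s)-Y_j(s)|\le C\eps$, its starting value is at most the constant $C\eps^3K^3_{t-s}(y-z)$, by \eqref{eq:gauss}.

(c) \emph{The event $|X_i(t)-z|\le\eps$, where $i$ is an initial ligand.} Take $\mathcal M(s')=P^L_{s',t}\one_{B(z,\eps)}(X_i(s'))$ on $[0,t]$. Its starting value is a function of $X_i(0)$ with mean at most $C\eps^3$.

Before its window (or at time $0-$) we set each $\mathcal M$ equal to the stated bound for its starting value, and after its window we keep it constant. All its jumps are then downwards.

\textsc{Step 2} (\emph{products}). Fix a tuple $(k_1,\dots,k_n)$. For each ligand of the tuple that is started at a ring $s$ of a receptor $j$, choose a point $y$ in a maximal $\eps$-separated subset of $\Gamma(s)$, and take both the process (a) for $(j,s,y)$ and the process (b). For each receptor of the tuple take (a) with $s=t$, and for each initial ligand take (c).

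The windows that belong to one receptor have disjoint interiors. So at any time the active processes are driven by different Brownian motions, and their continuous covariations vanish. By It\^o's formula their product is a supermartingale. Its initial value is a product of independent factors, because each particle has at most one window starting at $0$. The probability that all the chosen events occur is therefore at most the product of the mean bounds of Step 1.

Now sum over the points $y$. As in \eqref{eq:K}, $\eps^2\sum_yK^3_{t-s}(y-z)\le C(t-s+\eps^2)^{-1/2}$. Hence, given the clocks,
\[
\mathbb P\bigl(|Z_{k_l}(t)-z_l|\le\eps\text{ for all }l\bigr)\lesssim\prod_{l=1}^n\eps^{d_l}W_{k_l},
\]
where $W_k=1$ for an initial ligand, $W_k=\omega_k(t)$ for a receptor, and $W_k=\omega_j(s)(t-s+\eps^2)^{-1/2}$ for a ligand started at the ring $s$ of $j$.

\textsc{Step 3} (\emph{averaging over the clocks}). We claim that the sum of $\prod W_k$ over all choices of $m\ge1$ distinct members of one family has mean $\lesssim\eps^{1-m}$. This is trivial for an initial ligand. In the family of a receptor $j$ the members correspond to times $s_1<\dots<s_m$. These are rings, except that $s_m=t$ if the receptor itself is chosen. For $l<m$ we bound $(t-s_l+\eps^2)^{-1/2}$ by $\eps^{-1}$.

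By Mecke's formula, the mean of the sum over distinct rings is the integral over these $s_l$, with respect to $\lambda\,ds_l$, of the mean taken with the $s_l$ added to the clock. The $\omega_j(s_l)$ then depend on disjoint intervals of the clock and are independent. Since $\lambda\int_0^{T+1}(s+\eps^2)^{-1}ds\le C\ell$,
\[
\E\,\omega_j(s_1)\le C\ell,\qquad\E\,\omega_j(s_l)\le(s_l-s_{l-1}+\eps^2)^{-1}+C\ell\quad(l\ge2).
\]
Integrating over $s_1,\dots,s_{m-1}$ in turn gives a factor $C\ell$ each time. If $s_m$ is a ring, there remains $\int_0^t(t-s_m)^{-1/2}ds_m\le C$. This proves the claim.

Finally, partition $\{1,\dots,n\}$ according to the families of the $k_l$. Different families have independent clocks. For a block of size $m$ there are at most $C/\eps$ families, so the block contributes $\lesssim\eps^{-m}$.
\end{proof}

Let $\Theta\ge0$, and let $\Theta^*(z)$ be the supremum of $\Theta(z')$ over $\max_l|z_l'-z_l|\le2\eps$. Covering by balls of radius $\eps$, we obtain
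\begin{equation}\label{eq:corr}
\E\,{\sum}^*\,\Theta\bigl(Z_{k_1}(t),\dots,Z_{k_n}(t)\bigr)\lesssim\eps^{-n}\int\Theta^*,
\end{equation}
where ligand variables are integrated over $\R^3$ and receptor variables over $\Gamma(t)$.

\subsection{Counting reactions}
Every reaction involves one receptor $j$ and one ligand $i$, namely the one that binds or the one (possibly a phantom) that is started. At that moment $|X_i-Y_j|\le C\eps$. A given pair is involved in at most two reactions. We fix the scales
\[
r=\eps^{1/40},\qquad\theta=\eps^{1/100}.
\]

\begin{lem}\label{lem:count}
\textup{(i)} With the outer sum running over the reactions $(s,i,j)$ up to time $T$,
\[
\E\,\eps\sum_{(s,i,j)}\ \sum_{k\ne i,j}\frac{\eps\,\one\{|Z_k(s)-Y_j(s)|\le3r\}}{|Z_k(s)-Y_j(s)|+\eps}\lesssim r .
\]
\textup{(ii)} Let $t\le T$, $\tau\in[\eps^2,1]$ and let $\psi$ be a function on $M_A(t)$ with
\begin{equation}\label{eq:psi}
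\|\psi\|_{L^1}\le1,\qquad\sup|\psi|\le\eps^{-1/4}.
\end{equation}
Then $\E\,\eps\sum|P^A_{s,t}\psi(Z)|\lesssim\tau^{1/2}$, where the sum runs over the reactions at times $s\in[t-2\tau,t]$ that create or remove a molecule of species $A$, and $Z$ is the position of that molecule.
\end{lem}
\begin{proof}
Both sums are bounded by polynomials in $N$ and $1/\eps$. By \eqref{eq:modulus} we may therefore assume that no particle moves more than $\eps\ell$ in time $\eps^2$. Let $t_n=n\eps^2$. A reaction $(s,i,j)$ with $s\in(t_{n-1},t_n]$ then implies $|X_i(t_n)-Y_j(t_n)|\le C\eps\ell$.

(i) Replacing $s$ by $t_n$ in the summand costs a factor $C\ell$ and changes $3r$ into $4r$. Apply \eqref{eq:corr} with three particles at time $t_n$. The integral over $X_i$ is $\lesssim\eps^3$. The integral over $Z_k$ is at most $C\eps r$, whether $k$ is a ligand or a receptor. As there are at most $C\eps^{-2}$ intervals, the total is $\lesssim\eps\cdot\eps^{-2}\cdot\eps^{-3}\cdot\eps^3\cdot\eps r=r$.

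(ii) If $t_n\le t-\eps^2$, then \eqref{eq:gauss} gives $|P^A_{s,t}\psi(Z)|\lesssim\int K^{d_A}_{t-t_n}(Y_j(t_n)-x)|\psi(x)|\,dx$. By \eqref{eq:corr} with two particles and \eqref{eq:K}, the interval $(t_{n-1},t_n]$ contributes $\lesssim\eps^2(t-t_n+\eps^2)^{-1/2}$. These terms add up to at most $C\tau^{1/2}$. The at most two remaining intervals contribute $\lesssim\eps^2\sup|\psi|\le\tau^{1/2}$.
\end{proof}

\section{The reaction fluxes}\label{sec:flux}
For a reaction $\rho$ and a function $\varphi$ on $\GG_T$ let $J_\rho(\varphi)=\eps\sum\varphi(s,Y_j(s))$, the sum being over the occurrences $(s,i,j)$ of $\rho$ up to time $T$. Let $\|\varphi\|$ be the supremum of $|\varphi|+|\md\varphi|+|\nabla_\Gamma\varphi|+|\nabla_\Gamma^2\varphi|$. In this section we express $J_\rho$ through local averages of the empirical measures.

For a binding $\beta\colon L+R\to R'$ put $\tilde\xi_3=(1+\delta_R/\delta_L)^{1/2}\xi_3$ and
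\begin{equation}\label{eq:Phi}
\mathcal A=(\delta_L+\delta_R)(\partial_1^2+\partial_2^2)+\delta_L\partial_3^2,\qquad\Phi(\xi)=\frac{(|\xi'|^2+\tilde\xi_3^2)^{-1/2}}{2\pi\sqrt{\delta_L(\delta_L+\delta_R)}} .
\end{equation}
Then $\mathcal A\Phi=0$ for $\xi_3>0$, and the boundary flux $-\delta_L\partial_3\Phi$ is the unit Dirac mass at the origin. Let $0\le\chi\le1$ be smooth and radial, with $\chi=1$ for $|\xi|\le1/2$ and $\chi=0$ for $|\xi|\ge1$. Define $\eta=\mathcal A(\chi\Phi)$ for $\xi\ne0$, $\eta(0)=0$, and $\eta_r=r^{-3}\eta(\cdot/r)$. The function $\eta$ is smooth, and $\int_{\R^3_+}\eta=1$ by the divergence theorem. For $(t,y)\in\GG_T$ the local averages are
\[
v_\beta(t,y)=\bigl\langle\mu_L(t),\eta_r(\xi(t,\cdot,y))\bigr\rangle,\qquad v_R(t,y)=\frac{\mu_R(t)(B(y,r^5))}{\pi r^{10}} .
\]
We define $F_\rho(v)$ and $f_A(v)$ by \eqref{eq:rates}, with $c_R$ replaced by $v_R$ and with $c_L$ replaced by $v_\beta$ in $F_\beta$. The estimate \eqref{eq:corr} bounds the factorial moments of the number of particles in a ball. Since $r^3\ge r^{10}\ge\eps$, it gives for every $n$
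\begin{equation}\label{eq:moments}
\sup_{\GG_T}\E|v|^n\lesssim1 .
\end{equation}

\begin{prop}\label{prop:flux}
For every reaction $\rho$ and every deterministic $\varphi$,
\[
\E\Bigl|J_\rho(\varphi)-\int_{\GG_T}\varphi F_\rho(v)\Bigr|\lesssim\eps^{1/200}\|\varphi\| .
\]
\end{prop}

\subsection{The two-particle corrector}
Fix $\beta\colon L+R\to R'$ and let $h^\pm$, $q^\pm$ be the functions of Lemma \ref{lem:disc}. Put
\[
H^\pm(\xi)=\chi(\xi/r)\,h^\pm(\xi/\eps),\qquad g_m(x)=\eps(|x|+\eps)^{-1-m}\one\{|x|\le2r\}.
\]
For $x$ near $y$ the quantities $|\xi(t,x,y)|$ and $|x-y|$ are comparable, and $|x-y|\le2|\xi|$. Lemma \ref{lem:disc}(ii) thus gives
\begin{equation}\label{eq:H}
|(\nabla^mH^\pm)(\xi(t,x,y))|\le C\theta^{-m}g_m(x-y),\qquad m=0,1,2.
\end{equation}

\begin{lem}\label{lem:ito}
Let $X$ be a ligand of species $L$, let $Y$ be a receptor in state $R$, and write $\xi=\xi(t,X,Y)$. If $\|\varphi\|\le1$, then between reactions
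\[
d\bigl[\varphi(t,Y)H^\pm(\xi)\bigr]=\bigl(\eps k_\beta\varphi\,\eta_r(\xi)+\mathcal E\bigr)dt-\eps^{-1}\varphi\,q^\pm(\xi/\eps)\,d\Lambda+d\mathcal N .
\]
Here $|\mathcal E|\le C\theta^{-2}g_1(X-Y)+C\theta\eps r^{-3}\one\{|X-Y|\le2r\}$, only the local time on $\Gamma(t)$ contributes, and $\mathcal N$ is a stochastic integral against the two Brownian motions with integrands bounded by $C\theta^{-1}g_1(X-Y)$.
\end{lem}
\begin{proof}
Write $H=H^\pm$. We may assume that $X$ is close to $Y$. Regard $H(\xi)=H(|\mathbf z|,\xi_3)$ as a smooth function of $\mathbf z=\hat X-Y\in\R^3$ and $\xi_3=\dist(X,\Gamma(t))$. Both processes have bounded drift. The closest point map is constant along normals. Hence the local time appears only in $d\xi_3$, as $+d\Lambda$, and $\mathbf z$ and $\xi_3$ have no covariation. The differential of the closest point map at $X$ is $\Pi(Y)+O(|\xi|)$, so
\[
d[\xi_3]=2\delta_L\,dt,\qquad d[\mathbf z]=\bigl(2(\delta_L+\delta_R)\Pi(Y)+O(|\xi|)\bigr)dt .
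\]
With $\mathbf e=\mathbf z/|\mathbf z|$ and primes denoting radial derivatives,
\[
\nabla^2_{\mathbf z}H=H''\,\mathbf e\otimes\mathbf e+|\mathbf z|^{-1}H'\,(\mathrm{Id}-\mathbf e\otimes\mathbf e).
\]
The vector $\mathbf z$ is a chord of $\Gamma(t)$, so $|\nu(Y)\cdot\mathbf e|\le C|\mathbf z|$. It follows that $\Pi(Y):\nabla_{\mathbf z}^2H=H''+|\mathbf z|^{-1}H'+O(|\xi||\nabla^2H|)$, and the first two terms on the right form the planar Laplacian of $H$. By It\^o's formula the drift of $\varphi H$ is therefore
\[
\varphi\,\mathcal AH+O\bigl(|\xi||\nabla^2H|+|\nabla H|+|H|\bigr),
\]
and the error is $O(\theta^{-2}g_1)$ by \eqref{eq:H}.

Since $\mathcal Ah^\pm=0$, the function $\mathcal AH$ is supported in $r/2\le|\xi|\le r$ and involves only $h^\pm$ and $\nabla h^\pm$. There we replace $h^\pm(\xi/\eps)$ by $\eps k_\beta\Phi(\xi)$ using Lemma \ref{lem:disc}(iii). As $\eps/r\le\theta$, this gives $\mathcal AH=\eps k_\beta\eta_r+O(\theta\eps r^{-3})$. Finally $\partial_3H=-\eps^{-1}q^\pm(\cdot/\eps)$ on $\{\xi_3=0\}$, and the bound on the integrands of $\mathcal N$ follows from \eqref{eq:H}.
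\end{proof}

\subsection{Proof of Proposition \ref{prop:flux}}
By linearity we may assume that $\varphi\ge0$ and $\|\varphi\|\le1$. We write $U\approx U'$ if $\E|U-U'|\lesssim\eps^{1/200}$, and note that $\theta^{1/2}=\theta^{-2}r=\eps^{1/200}$.

\textsc{Step 1} (\emph{first order reactions}). For $y\in\Gamma(t)$ the area of $\Gamma(t)\cap B(y,r^5)$ is $\pi r^{10}(1+O(r^5))$, and so
\begin{equation}\label{eq:smooth}
\Bigl|\langle\mu_R(t),\psi\rangle-\int_{\Gamma(t)}v_R\psi\Bigr|\le Cr^5\bigl(\sup|\psi|+\operatorname{Lip}\psi\bigr).
\end{equation}
The difference $J_\gamma(\varphi)-\lambda_\gamma\int_0^T\langle\mu_{R(\gamma)},\varphi\rangle dt$ is the final value of a martingale with second moment $O(\eps)$. This proves the proposition for $\rho=\gamma$. If $\gamma\leadsto\beta$, the same argument and Lemma \ref{lem:disc}(iv) give
\begin{equation}\label{eq:rebind}
\eps\sum_{\text{occurrences of }\gamma}\varphi\,h^\pm(\zeta)\approx b_\gamma\int_{\GG_T}\varphi F_\gamma(v).
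\end{equation}

\textsc{Step 2} (\emph{a balance for pairs}). Now let $\rho=\beta$. Let $I_{ij}(t)$ be the indicator that $i$ is a real ligand of species $L$ and that $j$ is in state $R$. Consider
\[
S^\pm(t)=\eps\sum_{i,j}I_{ij}(t)\,\varphi(t,Y_j)\,H^\pm(\xi(t,X_i,Y_j)).
\]
We decompose $S^\pm(T)-S^\pm(0)$ by Lemma \ref{lem:ito} and estimate each part by \eqref{eq:corr}, using
\[
\int_{\R^3}(g_0^*+g_1^*)\le C\eps r,\qquad\int_{\R^3}(g_1^*)^2\le C\eps,\qquad\int_{\Gamma(t)}g_1^*(x-\cdot)\le C\eps\ell .
\]
\begin{itemize}
\item The values $S^\pm(0)$ and $S^\pm(T)$ have mean $\lesssim r$. The terms $\mathcal E$ contribute $\lesssim\theta^{-2}r+\theta$.
\item The stochastic integrals of two pairs are orthogonal unless the pairs share a particle. The second moment of their total contribution is thus $\lesssim\eps^2\theta^{-2}(\eps^{-2}\eps+\eps^{-3}\eps^2)=2\eps\theta^{-2}$, and this part is $\approx0$.
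\item The main drift is $k_\beta\int_0^T\langle\mu_R,\varphi v_\beta\rangle dt$. The supremum and the Lipschitz constant of $\varphi v_\beta(t,\cdot)$ are at most $Cr^{-4}\eps N$. By \eqref{eq:smooth} this part is $\approx k_\beta\int_{\GG_T}\varphi v_\beta v_R$.
\item At a reaction $(s,i,j)$, the terms of the pairs $(i',j)$ with $i'\ne i$ and $(i,j')$ with $j'\ne j$ may jump. By \eqref{eq:H} with $m=0$ and $|X_i-Y_j|\le C\eps$, these jumps are bounded by the sum in Lemma \ref{lem:count}(i). Their total is $\approx0$.
\item The term of the reacting pair itself jumps in two cases only. At a release $\gamma\leadsto\beta$ it increases by $\eps\varphi h^\pm(\zeta)$, and these jumps are summed in \eqref{eq:rebind}. At a binding $\beta$ it decreases by $\eps\varphi H^\pm$.
\end{itemize}
Moving the local time terms and these last jumps to the other side, we obtain
\begin{equation}\label{eq:Tpm}
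\mathcal T^\pm:=\eps\sum_{i,j}\int_0^TI_{ij}\,\varphi\,\eps^{-1}q^\pm\,d\Lambda_i+\eps\sum_{\text{occurrences of }\beta}\varphi H^\pm\ \approx\int_{\GG_T}\varphi F_\beta(v).
\end{equation}

\textsc{Step 3} (\emph{comparison with the flux}). We use Lemma \ref{lem:disc}(i). Suppose that $\kappa_\beta=\infty$. Then $q^+\ge0$ and $H^+=1$ at every binding, so $\mathcal T^+\ge J_\beta(\varphi)$. The function $q^-$ vanishes off the patch, and while $I_{ij}=1$ the ligand is off the patch except at the finitely many reaction times. So the first sum in $\mathcal T^-$ is zero, and $H^-\le1$ gives $\mathcal T^-\le J_\beta(\varphi)$.

Suppose that $\kappa_\beta<\infty$. The compensator of $\eps\sum\varphi(1-H^\pm)$, summed over the occurrences of $\beta$, is
\[
\eps\sum_{i,j}\int_0^TI_{ij}\,\varphi\,\eps^{-1}\kappa_\beta(1-H^\pm)\one\{|X_i-Y_j|\le a_\beta\eps\}\,d\Lambda_i ,
\]
and the difference between the two has second moment $O(\eps)$. The compensator is at most the first sum in $\mathcal T^+$ for the upper sign, and at least the first sum in $\mathcal T^-$ for the lower sign. So in both cases $\mathcal T^-\le J_\beta(\varphi)\le\mathcal T^+$ up to terms $\approx0$, and \eqref{eq:Tpm} completes the proof. \qed

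\section{Convergence to the bulk-surface system}\label{sec:conv}
Let $\tilde c_A=c_A^{\rm lin}+G_Af_A(v)$ be the solution of the linear problem with the random source $f_A(v)$. We show first that $\mu_A$ is close to $\tilde c_A$, and then that $\tilde c_A$ is close to $c_A$.

\begin{lem}\label{lem:mild}
If $t\le T$ and $\psi$ satisfies \eqref{eq:psi}, then $\E|\langle\mu_A(t)-\tilde c_A(t),\psi\rangle|\lesssim\eps^{1/1200}$.
\end{lem}
\begin{proof}
Put $\Psi(s,\cdot)=P^A_{s,t}\psi$. While a particle belongs to the species $A$, the process $\Psi(s,Z(s))$ is a bounded martingale driven by its Brownian motion. Therefore
\[
\langle\mu_A(t),\psi\rangle=\langle\mu_A(0),\Psi(0)\rangle+\eps\sum\sigma_{A\rho}\Psi(s,Z)+\eps\sum_k\mathcal N_k,
\]
where the first sum runs over the reactions up to time $t$ that create or remove a molecule $A$ at $Z$. The martingales $\mathcal N_k$ of different particles are orthogonal. Each is bounded by $2\sup|\psi|$ times the number of sojourns of $k$ in $A$. This number is at most one for a ligand, and at most $C$ times one plus the number of rings for a receptor. So the last term has second moment at most $C\eps\sup|\psi|^2\le C\eps^{1/2}$. By independence, the same bound holds for $\langle\mu_A(0)-c_A^0,\Psi(0)\rangle$. On the other hand
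\[
\langle\tilde c_A(t),\psi\rangle=\langle c_A^0,\Psi(0)\rangle+\sum_\rho\sigma_{A\rho}\int_{\GG_t}\Psi F_\rho(v).
\]

Let $\tau=\eps^{1/600}$. Take a smooth cutoff $0\le\chi_\tau\le1$ with $\chi_\tau(s)=1$ for $s\le t-2\tau$, $\chi_\tau(s)=0$ for $s\ge t-\tau$ and $|\chi_\tau'|\le C/\tau$. In the reaction terms of both formulas, the part containing $(1-\chi_\tau)\Psi$ has mean absolute value $\lesssim\tau^{1/2}$. For the first formula this is Lemma \ref{lem:count}(ii). For the second it follows from \eqref{eq:moments} and $\int_{\Gamma(s)}|\Psi(s)|\le C(t-s)^{-1/2}$.

In the part containing $\chi_\tau\Psi$ we may replace $Z$ by the position of the receptor, at a mean cost of $C\eps\tau^{-2}$. By \eqref{eq:gauss} the restriction of $\chi_\tau\Psi$ to $\GG_T$ has norm at most $C\tau^{-5/2}$. Proposition \ref{prop:flux} thus bounds the remaining difference by $\lesssim\eps^{1/200}\tau^{-5/2}=\tau^{1/2}$.
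\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Below, $\alpha_1,\alpha_2,\alpha_3$ are positive absolute constants.

\textsc{Step 1} (\emph{the defect}). On $\GG_T$ define $e_R=v_R-\tilde c_R$, and $e_\beta=v_\beta-\tilde c_L$ where $L$ is the ligand of $\beta$. By \eqref{eq:gauss}, interpolating between the bounds on $p_A$ and on its gradient,
\[
\int_{\Gamma(s)}|p_A(s,\cdot\,;t,x)-p_A(s,\cdot\,;t,y)|\le C|x-y|^{1/2}(t-s)^{-3/4}.
\]
Similarly $|c_A^{\rm lin}(t,x)-c_A^{\rm lin}(t,y)|\le C|x-y|^{1/2}t^{-1/4}$. With \eqref{eq:moments} and Minkowski's inequality we obtain
\[
\E|\tilde c_A(t,x)|^n\lesssim1,\qquad\E|\tilde c_A(t,x)-\tilde c_A(t,y)|\lesssim|x-y|^{1/2}t^{-1/4}.
\]
The kernels that define $v_\beta(t,y)$ and $v_R(t,y)$ satisfy \eqref{eq:psi} up to a constant factor, are supported in $B(y,2r)$ and have integral $1+O(r)$. Lemma \ref{lem:mild} therefore gives $\E|e(t,y)|\lesssim\eps^{1/1200}t^{-1/4}$. By the Cauchy--Schwarz inequality,
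\[
\E\int_{\GG_T}|e|^{10}\le\Bigl(\E\int_{\GG_T}|e|\Bigr)^{1/2}\Bigl(\E\int_{\GG_T}|e|^{19}\Bigr)^{1/2}\lesssim\eps^{1/2400}.
\]
Hence $\|e\|_{L^{10}(\GG_T)}\le\eps^{\alpha_1}$ on an event of probability at least $1-C\eps^{\alpha_1}$.

\textsc{Step 2} (\emph{stability}). Work on this event and let $U(t)=\max_A\sup|\tilde c_A(t)-c_A(t)|$. This is a bounded function of $t$, because $v$ is almost surely bounded. Since $c$ is bounded and $f$ is quadratic,
\[
|f_A(v)-f_A(c)|\le C\bigl(U+U^2+|e|+|e|^2\bigr).
\]
Note that this constant contains no power of $\ell$. By \eqref{eq:G},
\[
U(t)\le\overline U(t):=C\eps^{\alpha_1}+C\int_0^t(t-s)^{-1/2}\bigl(U(s)+U(s)^2\bigr)ds .
\]
The function $\overline U$ is continuous, and as long as $\overline U\le1$ the singular Gronwall lemma gives $\overline U\le C\eps^{\alpha_1}$. For small $\eps$ this bound therefore holds on all of $[0,T]$.

We combine it with Lemma \ref{lem:mild}, and use $\E(\eps N)^2\le C$ on the complementary event. This gives $\E|\langle\mu_A(t)-c_A(t),\psi\rangle|\le C\eps^{\alpha_2}$ whenever $|\psi|\le1$. Apply this to the indicators of a partition of $M_A(t)$ into at most $C\varrho^{-3}$ cells of diameter at most $\varrho=\eps^{\alpha_2/4}$. We obtain
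\begin{equation}\label{eq:fixed}
\sup_{t\le T}\E\|\mu_A(t)-c_A(t)\|_{BL}\le C\varrho^{-3}\eps^{\alpha_2}+C\varrho\le C\eps^{\alpha_3},\qquad\alpha_3\le1 .
\end{equation}

\textsc{Step 3} (\emph{uniformity in time}). Divide $[0,T]$ into equal intervals of length $\tau$ comparable to $\eps^{\alpha_3/2}$. By \eqref{eq:fixed} the largest error at their endpoints has mean at most $C\tau$. Within an interval, $c_A$ varies by at most $C\tau^{1/2}$ in $\|\cdot\|_{BL}$. By \eqref{eq:modulus}, outside a negligible event $\mu_A$ varies by at most $\eps N\ell\tau^{1/2}$ plus $C\eps$ times the number of reactions in the interval.

It remains to bound the largest of these numbers. The numbers of rings are Poisson, so $\eps$ times their maximum has mean at most $C(\tau+\eps^{1/2})$. By \eqref{eq:level}, $\eps$ times the number of bindings in an interval is at most the increment of $\sum_R\lev R\,\langle\mu_R,1\rangle$ plus $\bar n\eps$ times the number of rings. That increment is at most $C\tau$ plus $C$ times the errors at the endpoints, because $t\mapsto\int_{\Gamma(t)}c_R$ is Lipschitz. The theorem follows with $\alpha=\alpha_3/5$.
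\end{proof}

\section{Conclusion}\label{sec:conclusion}
The exponent given by the proof is very small and we have not tried to improve it. For smooth observables we expect Gaussian fluctuations of order $\eps^{1/2}$. Identifying them would put the estimates of \cite{BP} on the accuracy of concentration sensing on a rigorous footing. Our model does not include immobile receptors, excluded volume, or reactions between two ligands or two receptors. The last of these is of particular interest, since encounters in two dimensions obey a different, logarithmic scaling. Finally, the motion of the cell is prescribed here, whereas in chemotaxis it is driven by the bound receptors.

\appendix
\section{Preliminary results}\label{sec:prelim}
\subsection{Heat kernel estimates}
After pulling back to time $0$, $p_A$ is the Green function of a uniformly parabolic equation with smooth coefficients, posed on a closed surface or on a smooth domain with a smooth oblique derivative condition. The classical estimates \cite{EI,GM} for this problem and its adjoint state that
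\begin{equation}\label{eq:gauss}
|\partial_s^{\,l}\nabla_x^m\nabla_y^np_A(s,x;t,y)|\le C(t-s)^{-(d_A+2l+m+n)/2}\exp\Bigl(-\frac{|x-y|^2}{C(t-s)}\Bigr)
\end{equation}
for $2l+m\le2$, $n=0$ and for $l=m=0$, $n=1$. On the surface the derivatives are material and tangential. In particular $p_A(s,\cdot\,;t,x)$ and $p_A(s,\cdot\,;t,x)^{5/4}$ have integrals over $\Gamma(s)$ at most $C(t-s)^{-1/2}$ and $C(t-s)^{-7/8}$ respectively. Therefore
\begin{equation}\label{eq:G}
|G_Ag(t,x)|\le C\int_0^t(t-s)^{-1/2}\|g(s)\|_{L^\infty(\Gamma(s))}ds,\qquad|G_Ag(t,x)|\le C\|g\|_{L^5(\GG_t)} .
\end{equation}

The probability that a given particle strays further than $\ell\tau^{1/2}/4$ during a given interval of length $\tau$ is at most $Ce^{-\ell^2/C}$. For ligands this follows from \eqref{eq:gauss} and the strong Markov property. For receptors it holds because they are It\^o processes with bounded coefficients. A union bound shows that, for $\tau\in[\eps^2,1]$ and every $n$,
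\begin{equation}\label{eq:modulus}
\mathbb P\bigl(\text{some particle moves more than $\ell\tau^{1/2}$ within some time interval of length $\tau$}\bigr)\le C_n\eps^n .
\end{equation}

\subsection{The potential of a disc}\label{sec:disc}
Fix a binding, drop the index $\beta$ and recall \eqref{eq:Phi}. Let $h_{a,\kappa}$ and $k(a,\kappa)$ be the minimiser and the minimum in \eqref{eq:capacity}. The minimiser is axisymmetric, takes values in $[0,1]$ and solves $\mathcal Ah=0$. Its flux $q=-\partial_3h|_{\xi_3=0}$ is non-negative and supported in the disc, and
\begin{equation}\label{eq:layer}
h(\xi)=\delta_L\int_{\R^2}\Phi(\xi'-x',\xi_3)\,q(x')\,dx',\qquad k=\delta_L\int_{\R^2}q .
\end{equation}
If $\kappa<\infty$ then $q=\kappa(1-h)$ on the disc. If $\kappa=\infty$ then, in the variables $(\xi',\tilde\xi_3)$, $h$ is Weber's potential of a charged disc \cite{Sn}:
\begin{equation}\label{eq:weber}
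h(\xi)=\frac2\pi\arcsin\frac{2a}{\sqrt{(|\xi'|-a)^2+\tilde\xi_3^2}+\sqrt{(|\xi'|+a)^2+\tilde\xi_3^2}},\qquad q=\frac2\pi\,\frac{\sqrt{1+\delta_R/\delta_L}}{\sqrt{a^2-|\xi'|^2}}\quad(|\xi'|<a).
\end{equation}
Integrating $q$ gives \eqref{eq:BP}.

\begin{lem}\label{lem:disc}
For small $\theta$ there are smooth axisymmetric functions $h^\pm\colon\R^3_+\to[0,1]$ with $\mathcal Ah^\pm=0$, whose fluxes $q^\pm=-\partial_3h^\pm|_{\xi_3=0}$ are non-negative and supported in $\{|\xi'|\le2a\}$, such that the following hold.
\begin{enumerate}
\item[(i)] If $\kappa<\infty$, then $q^+\ge\kappa(1-h^+)\one\{|\xi'|\le a\}$ and $q^-\le\kappa(1-h^-)\one\{|\xi'|\le a\}$. If $\kappa=\infty$, then $h^+=1$ on the closed disc of radius $a$ and $q^-=0$ outside it.
\item[(ii)] $|\nabla^mh^\pm|\le C\theta^{-m}(1+|\xi|)^{-1-m}$ for $m=0,1,2$.
\item[(iii)] $|\nabla^m(h^\pm-k\Phi)|\le C(\theta+|\xi|^{-1})|\xi|^{-1-m}$ for $|\xi|\ge4a$ and $m=0,1$.
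\item[(iv)] $|h^\pm-h_{a,\kappa}|\le C\theta^{1/2}$ on bounded sets.
\end{enumerate}
\end{lem}
\begin{proof}
Let $h^\pm$ be the convolution in $\xi'$ of $h_{a\pm\theta,\kappa}$ with a standard radial mollifier supported in $\{|\xi'|\le\theta\}$. Then $q^\pm$ is the mollified flux of $h_{a\pm\theta,\kappa}$, and the first formula of \eqref{eq:layer} holds for $h^\pm$ and $q^\pm$. For $|\xi'|\le a$ the mollifier sees only the disc of radius $a+\theta$, and for $|\xi'|>a$ it does not see the disc of radius $a-\theta$. Together with $1-h\ge0$ this gives (i).

Tangential derivatives of order $m$ are $O(\theta^{-m})$. The equation converts $\partial_3^2$ into two tangential derivatives, and a single $\partial_3$ is handled by interpolation in $\xi_3$. For $|\xi|\ge4a$ we differentiate \eqref{eq:layer} instead. This proves (ii), and also (iii) with $k(a\pm\theta,\kappa)$ in place of $k$.

It remains to compare different radii $a'$ and $a$. For $\kappa=\infty$, formulas \eqref{eq:BP} and \eqref{eq:weber} show that $k$ is Lipschitz in $a$ and that $h$ is $\frac12$-H\"older in $(a,\xi)$. For $\kappa<\infty$, $h$ is $\frac12$-H\"older in $\xi$ by \eqref{eq:layer}, since $0\le q\le\kappa$. By scaling,
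\[
h_{a',\kappa}(a'\xi/a)=h_{a,\kappa a'/a}(\xi),\qquad k(a',\kappa)=(a'/a)\,k(a,\kappa a'/a).
\]
For $s\ge1$ the maximum principle gives $h_{a,\kappa}\le h_{a,s\kappa}\le sh_{a,\kappa}$, and \eqref{eq:capacity} gives $k(a,\kappa)\le k(a,s\kappa)\le sk(a,\kappa)$. So in both cases $|k(a\pm\theta,\kappa)-k|\le C\theta$, which completes (iii), and (iv) follows.
\end{proof}

\end{document}
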